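# Homogeneous Galilean and Carrollian Geometries without Isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the local structure of all coset spaces whose invariant bilinear forms are degenerate in the Galilean or the Carrollian way. The dimension and the Lie algebra are arbitrary, no rotational symmetry is assumed, and the isotropy need not act faithfully on the tangent space. A Galilean coset with twisting torsion has a canonical observer and is therefore Aristotelian. Every other Galilean coset embeds in one of three explicit families of algebras of time-dependent isometries of a Riemannian coset. A Carrollian coset that is not Aristotelian is a supertranslation extension of a Riemannian coset, a light cone times a Riemannian coset, or a line of observers over a Galilean coset. We also give the equation that decides whether a Galilean coset carries a Newton–Cartan mass gauge field.

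## 1 Introduction

Symmetry is the main source of explicit geometries, and the coset construction is the standard way to turn a symmetry algebra into a spacetime. Non-Lorentzian spacetimes, which appear in holography, field theory and string theory, are no exception. Grosvenor, Hartong, Keeler and Obers [1] showed that a pair of degenerate invariant bilinear forms on a coset produces a Galilean or Carrollian geometry. They worked out the Bargmann, Newton–Hooke, Schrödinger and Carroll cases, together with examples having $SO(3)$ symmetry, and suggested cataloguing all Newton–Cartan cosets. The aim of this paper is to find the general form of a coset carrying such bilinear forms.

The existing classifications start from a large rotation subalgebra and fix the decomposition of the symmetry algebra under it. Following Bacry and Lévy-Leblond [2], Figueroa-O'Farrill and Prohazka classified the spatially isotropic homogeneous spacetimes [3]. Lifshitz and ambient versions were treated in [4,5]. Recently Figueroa-O'Farrill and Lorenzo-Naveiro began the next case, in which isotropy is broken in one direction, by classifying a class of the relevant algebras [6]. On the Carrollian side, Bekkara, Frances and Zeghib studied non-proper actions of semisimple groups on manifolds with a degenerate metric, for which the light cone is the basic example [7].

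We make no assumption about rotations or semisimplicity. The starting point is that the degenerate forms either single out a rest frame, or fibre the spacetime in a way that the whole algebra must respect. This leads to two results.

- **Galilean cosets** (Theorem 1) are of four types. The twisting ones are Aristotelian. The others act on the time axis through $\mathbb R$, $\mathfrak{aff}(1)$ or $\mathfrak{sl}(2,\mathbb R)$, and in each case we construct finite-dimensional algebras that contain them all.
- **Carrollian cosets** (Theorem 2) are Aristotelian or belong to one of three families. Two are built from Riemannian cosets, and the third from Galilean cosets of one dimension less.

These results are local, and they reduce the problem to Riemannian data. What remains free is a Riemannian coset, some explicit data on it, and in the twistless Galilean case a subalgebra of an explicit algebra. We do not enumerate these choices, which already include all nilpotent Lie algebras.

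Section 2 fixes the setting. Sections 3 and 4 treat Galilean cosets with and without twist, and Section 5 treats Carrollian cosets. Section 6 contains a discussion.

## 2 Review of Cosets and Non-Lorentzian Spaces

### 2.1 Cosets as algebras of vector fields

By a coset we mean a pair $\mathfrak h\subset\mathfrak g$ of finite-dimensional real Lie algebras with $\dim\mathfrak g/\mathfrak h=d+1\ge2$. We divide out the largest ideal of $\mathfrak g$ contained in $\mathfrak h$. This removes generators that act trivially, such as the mass generator in [1], whose gauge field returns in Section 4.5.

Then $\mathfrak g$ is a transitive algebra of analytic vector fields on a small neighbourhood $M$ of a point $o$, and $\mathfrak h$ consists of the fields vanishing at $o$. Conversely, every finite-dimensional transitive algebra of analytic vector fields is a coset. A tensor at $o$ annihilated by $\mathfrak h$ extends to a unique invariant tensor field. In particular, an invariant tensor field that vanishes at $o$ vanishes everywhere.

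A derivation $\delta$ of $\mathfrak g$ with $\delta\mathfrak h\subset\mathfrak h$ generates automorphisms of the pair. It therefore defines a vector field $X_\delta$ that vanishes at $o$ and normalizes $\mathfrak g$. If $T$ is invariant, so is $\mathcal L_{X_\delta}T$. Hence $X_\delta$ preserves $T$ whenever $\delta$ annihilates $T(o)$.

We use the following classical facts [8,9].

1. A finite-dimensional transitive algebra of vector fields on a line is spanned, in a suitable coordinate $s$, by the first one, two or three of $\partial_s,\ s\partial_s,\ s^2\partial_s$ (Lie).
2. A surjection onto a semisimple Lie algebra splits. The ideal $[\mathfrak g,\operatorname{rad}\mathfrak g]$ is nilpotent, and the nilradical is preserved by all derivations.
3. The nilpotent part of a derivation is a derivation. A representation of a reductive algebra is completely reducible if the centre acts semisimply.

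### 2.2 Galilean, Carrollian and Aristotelian cosets

A coset is *Galilean* if it is equipped with invariant forms $\Omega_{ab}=\tau_a\tau_b\neq0$ and $\Omega^{ab}$, where $\Omega^{ab}$ is positive semidefinite of rank $d$ and $\Omega^{ab}\tau_b=0$. These give a clock form $\tau_\mu$ and an inverse spatial metric $h^{\mu\nu}$. The coset is *twisting* if $\tau\wedge d\tau\ne0$ and *twistless* otherwise [10,11].

A coset is *Carrollian* if it is equipped with invariant forms $\Omega^{ab}=v^av^b\ne0$ and $\Omega_{ab}$, where $\Omega_{ab}$ is positive semidefinite of rank $d$ and $\Omega_{ab}v^b=0$. These give a vector field $v^\mu$ and a degenerate metric $h_{\mu\nu}$. The intrinsic torsion [11] is the expansion tensor
$$\Theta=\tfrac12\mathcal L_vh .$$

We call a coset of either kind *Aristotelian* if $\mathfrak h$ preserves a positive definite inner product on $\mathfrak g/\mathfrak h$. Equivalently, $\ker\tau$ or $\mathbb Rv$ has an invariant complement. Such a coset is a Riemannian coset with an invariant unit vector field, and every Riemannian coset with such a field gives both a Galilean and a Carrollian one.

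## 3 Newton–Cartan Spacetimes with Twist

Choose any frame consisting of a vector with $\tau=1$ and an orthonormal basis of $\ker\tau$. The determinant $e$ of the dual vielbein is unchanged by boosts and rotations, so it defines an invariant density. Set
$$
T^{\mu\nu}=h^{\mu\rho}h^{\nu\sigma}(d\tau)_{\rho\sigma},\qquad \xi^\mu=e^{-1}\partial_\nu\big(e\,T^{\mu\nu}\big). \tag{3.1}
$$
The divergence of a bivector needs no connection, so $\xi$ is a vector field determined by $(\tau,h)$ alone. Since $\tau_\mu T^{\mu\nu}=0$,
$$
\tau_\mu\xi^\mu=-T^{\mu\nu}\partial_\nu\tau_\mu=\tfrac12\,h^{\mu\rho}h^{\nu\sigma}(d\tau)_{\mu\nu}(d\tau)_{\rho\sigma}. \tag{3.2}
$$
This is positive exactly where $\tau\wedge d\tau\neq0$. A twisting geometry therefore has the canonical observer $\xi/\tau(\xi)$, and **every twisting Galilean coset is Aristotelian**. The compactness of the isotropy is an instance of the rigidity of sub-Riemannian isometries [12]. Formula (3.1) makes the invariant observer explicit, even when the twist is degenerate.

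It follows that $\mathfrak h$ embeds in the centralizer in $\mathfrak{so}(d)$ of the two-form $d\tau|_{\ker\tau}$. If this form has rank $2k$, the centralizer has dimension at most $k^2+\binom{d-2k}{2}$. This is convex in $k$, and $1\le k\le\lfloor d/2\rfloor$, so
$$
\dim\mathfrak g\le d+1+\max\Big\{\lfloor d/2\rfloor^2,\ 1+\tbinom{d-2}{2}\Big\}. \tag{3.3}
$$
The bound is attained by $\tau=dt+\sum_{i=1}^k(x^idy^i-y^idx^i)$ with flat spatial metric, for $k=1$ or $k=\lfloor d/2\rfloor$. For $d=2$ it equals four. The twisting $\mathbb R\times SO(3)$ geometry of [1] is thus maximally symmetric in its torsion class.

## 4 Twistless Newton–Cartan Spacetimes from Riemannian Cosets

### 4.1 Time-dependent isometries

Now let $\tau\wedge d\tau=0$. Let $\Sigma$ be the leaf of $\ker\tau$ through $o$, with its Riemannian metric $\gamma$. The algebra acts on the line of leaves through a homomorphism $\pi$, whose kernel we call $\mathfrak n$.

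Choose $H\in\mathfrak g$ with $\tau(H)>0$ at $o$, and use its flow to transport coordinates $x^i$ from $\Sigma$. Then $H=\partial_t$, and invariance under $H$ gives
$$
\tau=e^{\varphi(x)}dt,\qquad h^{\mu\nu}\partial_\mu\partial_\nu=\gamma^{ij}(x)\,\partial_i\partial_j . \tag{4.1}
$$

Let $\mathfrak K$ be the algebra of Killing fields $Y$ of $\gamma$ for which $Y\varphi$ is constant, and let $\mathfrak K^\varphi$ be the ideal on which this constant vanishes. The condition $\mathcal L_X\tau=0$ makes the time component of $X$ a function of $t$ alone. The symmetries of (4.1) are then exactly
$$
X=f(t)\,\partial_t+Y(t),\qquad Y(t)\in\mathfrak K,\qquad Y(t)\varphi=-\dot f(t). \tag{4.2}
$$
For flat $\Sigma$ and constant $\varphi$ this is the Coriolis algebra [13].

The elements of $\mathfrak g$ with $f(0)=0$ are tangent to $\Sigma$. They restrict to a transitive subalgebra $\mathfrak k\subset\mathfrak K$, so $\Sigma$ is a Riemannian coset. Subtracting $f(0)H$ shows that $Y(0)\in\mathfrak k$ for every $X\in\mathfrak g$.

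By fact 1, $\pi(\mathfrak g)$ has dimension one, two or three. By (4.2) and the transitivity of $\mathfrak k$, the dimension is one exactly when $\varphi$ is constant, that is, when $d\tau=0$. The full algebra (4.2) is always infinite-dimensional. Our task is to find its finite-dimensional transitive subalgebras, and the way to do so is to choose $H$ well.

### 4.2 Closed clocks and Lifshitz scaling

Put $\mathfrak k^\varphi=\mathfrak k\cap\mathfrak K^\varphi$. Let $\mathfrak u=\mathfrak u_1$ be its nilradical, and let $\mathfrak u_{j+1}=[\mathfrak u,\mathfrak u_j]$. Let $\mathcal E$ be a finite-dimensional space of functions of $t$ that contains the constants and is closed under $\partial_t$. Write $\mathcal E^j$ for the span of products of $j$ of its elements, and define
$$
\mathfrak c(\mathfrak k,\mathcal E)=\mathfrak k^\varphi+\sum_{j\ge1}\mathfrak u_j\otimes\mathcal E^j . \tag{4.3}
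$$
The sum terminates because $\mathfrak u$ is nilpotent. Since $[\mathfrak u_i,\mathfrak u_j]\subset\mathfrak u_{i+j}$ and $[\mathfrak k,\mathfrak u_j]\subset\mathfrak u_j$, this is a finite-dimensional Lie algebra normalized by $\partial_t$ and $\mathfrak k$. If $\mathcal E=\mathrm{Pol}_q$, the polynomials of degree at most $q$, it is also normalized by $t\partial_t$.

Suppose that $\dim\pi(\mathfrak g)\le2$, and put $\mathfrak r=[\mathfrak g,\operatorname{rad}\mathfrak g]$. As $\pi(\mathfrak g)$ is solvable, $\pi(\operatorname{rad}\mathfrak g)=\pi(\mathfrak g)$. In the two-dimensional case this gives $\pi(\mathfrak r)=\mathbb R\partial_s$. We may therefore choose $H$ with $\pi(H)=\partial_s$ such that

- $H\in\operatorname{rad}\mathfrak g$ if $\dim\pi(\mathfrak g)=1$;
- $H\in\mathfrak r$ if $\dim\pi(\mathfrak g)=2$.

Then $t=s$. For $X\in\mathfrak g$ the derivative $\dot f$ is constant, and
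$$
[H,X]=\dot f\,H+\dot Y\in\mathfrak r .
$$
In the first case $\dot f=0$, and in the second $H\in\mathfrak r$. Either way $\dot Y\in\mathfrak r\cap\mathfrak n$.

Restricting $\mathfrak r\cap\mathfrak n$ to $\Sigma$ gives a nilpotent ideal of $\mathfrak k^\varphi$, which must lie in $\mathfrak u$. Moreover $\mathfrak r\cap\mathfrak n$ is closed under $\operatorname{ad}H=\partial_t$. All Taylor coefficients of $\dot Y$ therefore lie in $\mathfrak u$.

Let $p$ be the characteristic polynomial of $\operatorname{ad}H$ on $\mathfrak g$. Then $p(0)=0$ and $p(\partial_t)Y=0$, so
$$
Y(t)-Y(0)\in\mathfrak u\otimes\mathcal E,\qquad \mathcal E=\ker p(\partial_t). \tag{4.4}
$$
In the first case we conclude that
$$
\mathfrak g\subset\mathbb R\partial_t\ltimes\mathfrak c(\mathfrak k,\mathcal E). \tag{4.5}
$$

In the second case $\operatorname{ad}H$ is nilpotent, so $\mathcal E=\mathrm{Pol}_q$ for some $q$. Pick $Z\in\mathfrak k$ with $Z\varphi=-1$. By (4.2), $Y(0)\in\dot fZ+\mathfrak k^\varphi$, and hence
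$$
\mathfrak g\subset\operatorname{span}\{\partial_t,\ t\partial_t+Z\}\ltimes\mathfrak c(\mathfrak k,\mathrm{Pol}_q). \tag{4.6}
$$

### 4.3 Schrödinger symmetry and its generalizations

Suppose that $\pi(\mathfrak g)=\mathfrak{sl}(2,\mathbb R)$. By fact 2 we can lift $\partial_s,s\partial_s,s^2\partial_s$ to elements $H,D,K$ satisfying
$$[H,D]=H,\qquad [H,K]=2D,\qquad [D,K]=K .$$
In coordinates adapted to this $H$, the first two relations fix the time dependence of $D$ and $K$. The third is then an algebraic condition. The result is
$$
H=\partial_t,\qquad D=t\partial_t+Z,\qquad K=t^2\partial_t+2tZ+W, \tag{4.7}
$$
where
$$
Z,W\in\mathfrak K,\qquad Z\varphi=-1,\qquad [Z,W]=W. \tag{4.8}
$$
Conversely, any pair satisfying (4.8) defines an $\mathfrak{sl}(2,\mathbb R)$ of symmetries, since $W\varphi=[Z,W]\varphi=0$.

The ideal $\mathfrak n$ is a finite-dimensional $\mathfrak{sl}(2,\mathbb R)$-module of $\mathfrak K^\varphi$-valued functions of $t$. It is generated by its lowest weight vectors. A lowest weight vector of spin $\ell$ is killed by $\partial_t$, so it is a constant $P\in\mathfrak K^\varphi$ with $[Z,P]=-\ell P$.

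For any such $P$ the commutation relations give
$$
\partial_t(\operatorname{ad}K)^jP=j(j-1-2\ell)(\operatorname{ad}K)^{j-1}P .
$$
Thus $P$ generates a finite-dimensional module exactly when $2\ell$ is a non-negative integer and $(\operatorname{ad}K)^{2\ell+1}P=0$. The same identity shows that $(\operatorname{ad}K)^{2\ell+1}P$ is independent of $t$. At $t=0$ the operator $\operatorname{ad}K$ acts as $\operatorname{ad}W$, so this constant equals $(\operatorname{ad}W)^{2\ell+1}P$.

For $\ell=0,\frac12,1,\dots$ define
$$
\mathfrak p_\ell=\big\{P\in\mathfrak K^\varphi:\ [Z,P]=-\ell P,\ \ (\operatorname{ad}W)^{2\ell+1}P=0\big\},
\qquad
\Gamma=\bigoplus_\ell\bigoplus_{j=0}^{2\ell}(\operatorname{ad}K)^j\,\mathfrak p_\ell . \tag{4.9}
$$
We have shown that $\Gamma$ is the sum of all finite-dimensional submodules. Its dimension is $\sum_\ell(2\ell+1)\dim\mathfrak p_\ell$, which is finite because the $\mathfrak p_\ell$ lie in distinct eigenspaces of $\operatorname{ad}Z$. The bracket of two finite-dimensional submodules is another one, so $\Gamma$ is a Lie algebra. Consequently
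$$
\mathfrak g=\mathfrak{sl}(2,\mathbb R)\ltimes\mathfrak n,\qquad \mathfrak n\subset\Gamma. \tag{4.10}
$$

When $W=0$ we have $[K,t^jP]=(j-2\ell)t^{j+1}P$, and the answer simplifies to
$$
\mathfrak n=\bigoplus_\ell\mathfrak p'_\ell\otimes\mathrm{Pol}_{2\ell}. \tag{4.11}
$$
Here $\mathfrak p'=\bigoplus\mathfrak p'_\ell$ is any graded subalgebra of $\bigoplus\mathfrak p_\ell$ such that $\mathbb RZ+\mathfrak p'$ is transitive on $\Sigma$.

### 4.4 The Galilean cosets

All the algebras just constructed are finite-dimensional and consist of symmetries (4.2). Their transitive subalgebras are therefore Galilean cosets. Together with Section 3, this proves the following.

**Theorem 1.** *Every Galilean coset is of exactly one of four types.*

- **G0** (twisting). *It is a Riemannian coset with an invariant unit one-form $\tau$ such that $\tau\wedge d\tau\ne0$.*
- **G1** (closed clock). *The geometry is (4.1) with $\varphi=0$, and $\mathfrak g$ is a transitive subalgebra of (4.5).*
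- **G2** (Lifshitz type). *The geometry is (4.1) with $d\varphi\neq0$, and $\mathfrak g$ is a transitive subalgebra of (4.6).*
- **G3** (Schrödinger type). *The geometry is (4.1) with $d\varphi\ne0$, and $\mathfrak g$ is a transitive algebra (4.10), with $\mathfrak n$ an $\mathfrak{sl}(2,\mathbb R)$-invariant subalgebra of $\Gamma$.*

*Conversely, all such data define Galilean cosets. The full symmetry algebra of $(\tau,h)$ is finite-dimensional exactly in type G0.*

The theorem also locates the boosts. In types G1 and G2, an element $X\in\mathfrak h$ has $\dot f=-Y(0)\varphi=0$. It moves the observer $\partial_t$ by $\dot Y(0)|_o$, which by (4.4) is the value of an element of $\mathfrak u$. Hence **boosts point along the orbit of the nilradical**, and a coset of these types with semisimple $\mathfrak k^\varphi$ is Aristotelian. We now give some examples.

*Flat slices.* Let $\Sigma=\mathbb R^d$, and add to $\partial_t$ and $\mathfrak{so}(d)$ the translations $a^i(t)\partial_i$ with $Q(\partial_t)a=0$. The choices $Q=\partial_t^2$ and $Q=\partial_t^2-\Lambda$ give the flat and Newton–Hooke cosets of [1]. A general quadratic $Q$ gives the torsional Galilean spacetimes of [3].

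*Spherical slices.* A twistless coset with round $S^2$ slices has $\mathfrak k=\mathfrak{so}(3)$, so it is the static $\mathbb R\times S^2$. On $S^3$ one can instead take $\mathfrak k=\mathfrak{su}(2)\oplus\mathbb Rw$, with $w$ the Hopf field. Then $\mathfrak{su}(2)\oplus\operatorname{span}\{\partial_t,w,tw\}$ has a boost along the Hopf fibres.

*Graded slices.* On hyperbolic space take $\tau=dt/r^z$, $Z=(r\partial_r+x^i\partial_i)/z$ and $W=0$. The translations have $\ell=1/z$. For $z=2$ and $d=3$, formula (4.11) gives the eight Killing vectors of the Schrödinger coset of [1]. Other half-integer values of $\ell$ give the conformal Galilei algebras [14,15]. More generally, any nilpotent algebra graded by positive half-integers can serve as $\mathfrak p'$, with $\Sigma$ the group of $\mathbb RZ\ltimes\mathfrak p'$. The Heisenberg algebra gives complex hyperbolic slices in this way.

*Type G3 in $2+1$ dimensions.* Here $\mathfrak K^\varphi=\mathbb RP$. If $W=0$, then $\mathfrak g=\mathfrak{sl}(2,\mathbb R)\ltimes\mathbb R^{2\ell+1}$ for some spin $\ell$. If $W\ne0$, then $[Z,P]=P$ and $\Gamma=0$, so $\mathfrak g=\mathfrak{sl}(2,\mathbb R)$. There are no other possibilities.

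### 4.5 The mass gauge field

A Newton–Cartan geometry in the sense of [1] also contains a one-form $m$. Its Killing equations are $\mathcal L_X\tau=0$ and
$$\mathcal L_X(h_{\mu\nu}-2\tau_{(\mu}m_{\nu)})=2\tau_{(\mu}\partial_{\nu)}\sigma$$
for some function $\sigma$. Locally, $m$ modulo gauge transformations is the same as the closed two-form $F=dm$.

In type G0 we define $h_{\mu\nu}$ using the canonical observer, so that it is invariant. The allowed $F$ are then exactly the invariant closed two-forms, and $F=0$ is always among them.

In the other types we use a Milne boost to set $h_{\mu\nu}dx^\mu dx^\nu=\gamma_{ij}dx^idx^j$. The Lie derivative of this tensor along (4.2) is $2\tau\,e^{-\varphi}\dot Y^\flat$, where $\flat$ lowers an index with $\gamma$. The allowed $F$ are therefore exactly the closed solutions of
$$
\mathcal L_XF=d\big(e^{-\varphi}\dot Y^\flat\big)\qquad\text{for all }X\in\mathfrak g. \tag{4.12}
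$$

This is a real restriction. If $Y\in\mathfrak n$ has $Y(0)=\dot Y(0)=0$, the left side vanishes at $t=0$, while the right side equals $e^{-\varphi}dt\wedge\ddot Y(0)^\flat$. Applying this to the time derivatives of $Y$ shows that $Y=0$. In particular, a coset (4.11) containing a spin $\ell\ge1$ has no invariant $m$. Unlike the Newton–Cartan examples of [1], it is not the null reduction of a Lorentzian geometry with the same symmetry.

## 5 Carrollian Spacetimes

Choose coordinates in which $v=\partial_t$ and $h=\gamma_{ij}(t,x)dx^idx^j$. In this section $\Sigma$ denotes the local space of integral curves of $v$, with coordinates $x^i$. The symmetries are
$$
X=f(x)\,\partial_t+Y(x),\qquad \mathcal L_Y\gamma+2f\,\Theta=0, \tag{5.1}
$$
where the Lie derivative is taken at fixed $t$.

### 5.1 Supertranslations

If $\Theta=0$, then $\gamma$ is a Riemannian metric on $\Sigma$, the field $Y$ is Killing, and $f$ is arbitrary. The fields $Y$ coming from $\mathfrak g$ form a transitive algebra $\mathfrak k$. The elements with $Y=0$ form a finite-dimensional $\mathfrak k$-invariant space $\mathcal S$ of analytic functions. Hence
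$$
\mathfrak g=\big\{Y+(c(Y)+s)\,\partial_t:\ Y\in\mathfrak k,\ s\in\mathcal S\big\} \tag{5.2}
$$
for a linear map $c$ from $\mathfrak k$ to functions.

Closure of the brackets says that $Yc(Y')-Y'c(Y)-c([Y,Y'])\in\mathcal S$. A shift $t\to t+\psi(x)$ changes $c$ by a coboundary. The data are thus $\mathfrak k$, $\mathcal S$ and a class in $H^1(\mathfrak k,C^\omega(\Sigma)/\mathcal S)$, as in the theory of Lie algebras of first-order differential operators [16]. The algebra is transitive exactly when $\mathcal S\ne0$, or when $c(Y)(o)\ne0$ for some $Y$ vanishing at $o$.

### 5.2 Boosts in the presence of expansion

From now on $\Theta\neq0$. By (5.1), $Y$ then determines $X$. Let $V=T_o\Sigma$, with the inner product $\gamma$ at $t=0$, which we use to identify vectors and covectors.

Let $\mathfrak g_1\supset\mathfrak h$ be the subalgebra with $Y(o)=0$. For any symmetry with $Y(o)=0$, put $\rho(X)u=\partial_uY(o)$. Equation (5.1) gives
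$$
\rho(X)+\rho(X)^{T}=-2f(o)\,\Theta . \tag{5.3}
$$
So $\rho(X)$ is skew exactly when $X$ vanishes at $o$. In that case $\rho(X)$ commutes with $\Theta$, because $\Theta$ is invariant.

Call a symmetry $B$ a *boost* if $Y(o)=0$, $\rho(B)=0$ and $b=df(o)\neq0$. Let $S(u,u')=\partial_u\partial_{u'}Y(o)$ be its second jet. Differentiating (5.1) at $o$ gives
$$\langle S(u,u'),u''\rangle+\langle S(u,u''),u'\rangle=-2b(u)\Theta(u',u'').$$
The permutation argument used for Christoffel symbols yields the unique solution
$$
S(u,u')=-b(u)\,\Theta u'-b(u')\,\Theta u+\langle\Theta u,u'\rangle\, b . \tag{5.4}
$$
Jet computations of this kind underlie the rigidity results and symmetry bounds of [17,18].

**Lemma 1.** *If the coset is not Aristotelian, some boost $B$ normalizes $\mathfrak g$.*

*Proof.* Suppose first that $\rho$ is not injective on $\mathfrak h$. Then some nonzero $Y$ vanishes to order at least two at $o$. Brackets with suitable elements of $\mathfrak g$ lower the order one step at a time, so we may assume that it is exactly two. Then $S\neq0$, and (5.4) forces $b\neq0$. This is a boost in $\mathfrak g$.

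Otherwise $\mathfrak h$ embeds in $\mathfrak{so}(V)$ and is reductive. If all its elements acted semisimply on $\mathfrak g/\mathfrak h$, then $\mathbb Rv$ would have an invariant complement by fact 3. So some $X\in\mathfrak h$ does not act semisimply.

Let $\delta$ be the nilpotent part of $\operatorname{ad}X$. It is a derivation and a polynomial in $\operatorname{ad}X$, so it preserves $\mathfrak h$. It acts nontrivially on $\mathfrak g/\mathfrak h$. It kills $v$, and it acts as zero on $V$ because $\rho(X)$ is skew. Its action is therefore $u\mapsto b(u)v$ with $b\ne0$, which preserves both Carrollian forms. By Section 2.1, $X_\delta$ is the required boost. ∎

Let $\mathfrak a\subset\mathfrak{gl}(V)$ be the image under $\rho$ of the elements of $\mathfrak g+\mathbb RB$ with $Y(o)=0$. Its skew elements form a subalgebra $\mathfrak a_0$ of codimension one, which commutes with $\Theta$. If $X_u\in\mathfrak g$ has $Y(o)=u$, then
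$$
[X_u,B]\in\mathfrak g_1,\qquad \rho([X_u,B])=S(u,\cdot)\in\mathfrak a. \tag{5.5}
$$

**Lemma 2.** *One of the following holds.*

(a) *There is a projector $\Pi$ of rank $n\ge1$ that is central in $\mathfrak a$ and proportional to $S(b,\cdot)$. The tensor $S$ takes values in $V_1=\operatorname{im}\Pi$ and satisfies $S(\Pi u,u')=S(u,u')$. If $n\ge2$, then $\Pi$ is orthogonal, $b\in V_1$, and the maps $S(u,\cdot)$ generate $\mathbb R\Pi\oplus\mathfrak{so}(V_1)$.*

(b) *There is a nonzero $w\perp b$ such that $\Theta=\frac12(w\otimes b+b\otimes w)$ and $\mathfrak a=\mathbb R\,w\otimes b\oplus\mathfrak a_0$. The algebra $\mathfrak a_0$ annihilates $b$ and $w$.*

*Proof.* For $u\perp b$, formula (5.4) shows that $S(u,\cdot)$ is the rotation generator $b\wedge\Theta u$. It therefore commutes with $\Theta$.

Suppose that $\Theta u\notin\mathbb Rb$ for some $u\perp b$. Then $\Theta$ preserves the plane spanned by $b$ and $\Theta u$, and acts on it as a scalar $\lambda$. We have $\lambda\ne0$, since $\Theta$ is symmetric and $\Theta u\ne0$ lies in its image.

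Now $\Theta b=\lambda b$, so $\Theta$ preserves $b^\perp$. The same argument gives $\Theta^2u'=\lambda\Theta u'$ for every $u'\perp b$. Hence $\Theta=\lambda\Pi$, where $\Pi$ is an orthogonal projector of rank $n\ge2$ whose image contains $b$. By (5.4), $S(b,\cdot)=-\lambda|b|^2\Pi$, and the rotations $b\wedge\Pi u$ generate $\mathfrak{so}(V_1)$. Since $\mathfrak a=\mathbb R\Pi\oplus\mathfrak a_0$, the projector is central. This is case (a).

Otherwise $\Theta(b^\perp)\subset\mathbb Rb$. Then $\Theta=\frac12(w\otimes b+b\otimes w)$ for some $w\ne0$, and (5.4) becomes
$$S(u,u')=-b(u)b(u')\,w.$$
Thus $\mathfrak a=\mathbb R\,w\otimes b\oplus\mathfrak a_0$. The nonzero eigenvalues of $\Theta$ are simple, and their eigenvectors span $\mathbb Rb+\mathbb Rw$. A skew map commuting with $\Theta$ therefore annihilates $b$ and $w$. If $b(w)\neq0$ we are in case (a), with $\Pi=w\otimes b/b(w)$. If $b(w)=0$ we are in case (b). ∎

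### 5.3 Light cones

Consider case (a). By (5.5) there is an $E\in\mathfrak g_1$ with $\rho(E)=\Pi$. The properties of $S$ in Lemma 2 show that $[E,B]\in\mathfrak g$ is a boost with the same second jet as $B$. We may therefore assume that $B\in\mathfrak g$.

**The geometry.** The spaces $V_1$ and $V_2=\ker\Pi$ extend to invariant distributions on $\Sigma$. Invariance under $E$ gives a useful rule: *an invariant tensor on $\Sigma$ with unequal numbers of upper and lower $V_1$ indices vanishes.*

The rule applies to the Frobenius tensors $\Lambda^2V_1\to V_2$ and $\Lambda^2V_2\to V_1$, so both distributions are integrable. Hence $\Sigma=\Sigma_1\times\Sigma_2$, with coordinates $(x,y)$, and every $Y$ splits as $Y_1(x)+Y_2(y)$.

The blocks $h_{11},h_{12},h_{22}$ of $h$ are separately invariant on $M$. For $E$ we have $f(o)\ne0$, and we put $\lambda=-1/f(o)$. Equation (5.1) for $E$ gives
$$
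\partial_th_{11}=2\lambda h_{11},\qquad\partial_th_{12}=\lambda h_{12},\qquad\partial_th_{22}=0
$$
at $o$, and hence everywhere by invariance. So $h_{22}$ is an invariant tensor on $\Sigma$. Its $x$-derivative is a tensor, because coordinate changes preserving the product do not mix $x$ and $y$. This derivative vanishes by the rule.

If $n\geq2$, then $h_{12}=0$ and $h_{11}=e^{2\lambda t}\kappa(x,y)$, where the conformal class of $\kappa$ is invariant. The traceless part of $\kappa^{-1}\partial_y\kappa$ is then an invariant tensor. Its components are symmetric and commute with $\mathfrak{so}(V_1)$, so they vanish. The conformal class thus depends only on $x$. It is flat, automatically for $n=2$, and for $n\ge3$ because the rule kills the Cotton and Weyl tensors. A shift of $t$ now gives $h_{11}=e^{2\lambda t}dx\cdot dx$.

If $n=1$, a shift of $t$ gives $h_{11}=\omega^2$, where $\omega=e^{\lambda t}dx$ is invariant. The mixed term is $2\omega\alpha$, where $\alpha$ is an invariant one-form along $V_2$. It is independent of $t$, and also of $x$ by the rule.

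In both cases we obtain
$$
v=\partial_t,\qquad h=\big|e^{\lambda t}dx+\alpha\big|^2+\gamma_2,\qquad x\in\mathbb R^n. \tag{5.6}
$$
Here $\gamma_2$ is a Riemannian metric and $\alpha$ a one-form on $\Sigma_2$, with $\alpha=0$ unless $n=1$. The metric $e^{2\lambda t}dx\cdot dx$ is locally that of the light cone in $\mathbb R^{n+1,1}$.

**The algebra.** Each $X\in\mathfrak g$ preserves the blocks separately. So $Y_2$ preserves $\gamma_2$ and $\alpha$, the field $Y_1$ is conformal, and $Y_1$ determines $f$. Let $\mathfrak j$ be the algebra of all the fields $Y_1$ that occur, and let $\mathfrak i\subset\mathfrak j$ come from the ideal of $\mathfrak g$ on which $Y_2=0$.

The boost $B$ lies in this ideal, because a Killing field with vanishing first jet is zero. By (5.5) the ideal contains $E$ and elements whose linear parts span $\mathfrak{so}(V_1)$. The brackets $[\mathfrak g,E]$ supply all values in $V_1$ at $o$, and rotating $B$ supplies boosts for all $b\in V_1$. The second-order Taylor polynomials of $\mathfrak i$ therefore span a space of dimension at least
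$$n+\Big(1+\tbinom n2\Big)+n=\dim\mathfrak{so}(n+1,1).$$
For $n\ge3$, Liouville's theorem gives $\mathfrak i=\mathfrak j=\mathfrak{so}(n+1,1)$.

For $n=1$ or $2$, the conformal fields are $\zeta(z)\partial_z$, with $z$ real or complex and $\zeta$ analytic. Choose $z$ so that $E$ acts as $z\partial_z$. A shift of $t$ restores (5.6). The spaces $\mathfrak i$ and $\mathfrak j$ are finite-dimensional and invariant under $z\partial_z$, so they are spanned by monomials. Hence $\mathfrak i$ contains all fields of degree at most two. Since
$$[z^2\partial_z,z^k\partial_z]=(k-2)z^{k+1}\partial_z,$$
a monomial of higher degree would make $\mathfrak j$ infinite-dimensional. Again $\mathfrak i=\mathfrak j=\mathfrak{so}(n+1,1)$.

It follows that
$$
\mathfrak g=\mathfrak{so}(n+1,1)\oplus\mathfrak k, \tag{5.7}
$$
where $\mathfrak k$ is transitive on $\Sigma_2$ and preserves $\gamma_2$ and $\alpha$. The factor $\Sigma_2$ may be a point. Conversely, (5.6) and (5.7) always define a Carrollian coset.

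### 5.4 Lines of Galilean observers

In case (b), $\mathfrak a$ annihilates the covector $\tau=b/|b|$ and preserves the inner product on $\ker\tau$. Since $Y$ determines $X$, the algebra $\mathfrak g$ acts faithfully on $\Sigma$. Thus $(\mathfrak g,\mathfrak g_1)$ is a *Galilean* coset of dimension $d$.

Let $u_0$ be the vector $b/|b|$, so that $\tau(u_0)=1$. By Lemma 2 and (5.3), after rescaling $w$ the isotropy acts as
$$
X\cdot u_0=\mu(X)\,w,\qquad X\cdot w=0\qquad(X\in\mathfrak g_1), \tag{5.8}
$$
where $\mu(X)=f(o)$. In other words, it translates the line of observers $u_0+\mathbb Rw$. The Carrollian coset is recovered from these data as follows:

- $\mathfrak h=\ker\mu$;
- $v$ is the class of any $X\in\mathfrak g_1$ with $\mu(X)=1$;
- $h$ is the pullback of the inner product on $\mathfrak g/\mathfrak g_1$ that extends the spatial metric and makes $u_0$ a unit normal.

Conversely, take any Galilean coset satisfying (5.8), with $\tau(u_0)=1$, $0\ne w\in\ker\tau$ and $\mu\neq0$. Equation (5.8) implies that $\mu$ vanishes on commutators. Hence $\mathfrak h=\ker\mu$ is a subalgebra that fixes $v$. It also fixes $u_0$, so it preserves $h$. The prescription therefore gives a Carrollian coset, whose expansion tensor is traceless of rank two.

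The action (5.8) is not semisimple, so the underlying Galilean coset is of type G1, G2 or G3. The simplest examples are
$$
h=dx^2+(dy-t\,dx)^2,\qquad \mathfrak g=\operatorname{span}\big\{\partial_x,\ \ x^j\partial_y+jx^{j-1}\partial_t\ \ (0\le j\le q)\big\}.
$$
For $q\ge2$ they contain the boost $x^2\partial_y+2x\partial_t$.

### 5.5 The Carrollian cosets

Sections 5.1–5.4 prove the following.

**Theorem 2.** *Every Carrollian coset that is not Aristotelian belongs to exactly one of three families.*

- **C1** ($\Theta=0$). *It is a supertranslation extension (5.2) of a Riemannian coset.*
- **C2** ($\operatorname{tr}\Theta\neq0$). *It is a light cone times a Riemannian coset, with metric (5.6) and algebra (5.7).*
- **C3** ($\Theta\ne0$, $\operatorname{tr}\Theta=0$). *It is a line of observers (5.8) over a twistless Galilean coset of one dimension less.*

*Conversely, each of these constructions gives a Carrollian coset.*

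In particular, if $\Theta$ has rank at least three, the coset is Aristotelian or a direct product of a light cone and a Riemannian coset.

The three spatially isotropic Carrollian spacetimes with $\Theta=0$ in [3] belong to C1. They have $\Sigma$ flat, spherical or hyperbolic, with $\mathcal S$ the affine functions or the linear functions of the embedding coordinates.

When $\Theta\ne0$, the condition $\operatorname{tr}\Theta^2=1$ fixes the normalization of $v$ up to sign. The theorem therefore applies to every homogeneous degenerate metric of corank one with $\Theta\neq0$, even if no vector field is specified. For these metrics it describes the local structure without the semisimplicity assumed in [7].

## 6 Discussion and Outlook

Degenerate invariant forms of Galilean or Carrollian type leave little freedom beyond Riemannian geometry. Twist removes all boosts. Without twist, the Galilean possibilities are governed by Lie's three algebras on the line. Carrollian expansion is compatible with boosts only on light cones and on lines of Galilean observers.

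Several questions remain. We have given the criterion (4.12) for the mass gauge field, but have not listed its solutions. We have also worked locally, and have not addressed closedness of the isotropy subgroup or discrete quotients. Finally, string and $p$-brane geometries have several clock forms, so the line of leaves is replaced by a higher-dimensional space and a substitute for Lie's theorem will be needed.

For holography, Theorem 1 shows that any homogeneous Galilean bulk with twistless torsion and $d\tau\ne0$ is of Lifshitz or Schrödinger type. The spatial slices need not be real hyperbolic spaces, and it would be interesting to know which of the other slices solve the equations of Hořava–Lifshitz gravity.
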